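\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Obstructing primes and Brownian motion]{The exact rate of convergence to Brownian motion for the primes obstructing rational points}
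\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choose a variety of height at most $B$ at random from a family. Sofos showed that the primes $p$ for which it has no $p$-adic point trace out a path that converges to Brownian motion. We prove that the Prokhorov distance in this theorem, taken in the Skorohod metric, has exact order $(\log\log B)^{-1/2}$. This is smaller than the Koml\'os--Major--Tusn\'ady rate by a factor $\log\log\log B$. We also find the exact order along a scale of metrics joining the Skorohod metric to the uniform one. The same results hold for the prime factors of a random integer and for the Poisson process.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The path traced out by the obstructing primes}
One of the simplest reasons for a variety over $\Q$ to have no rational point is that it has no $p$-adic point for some prime $p$. This paper concerns the location of these obstructing primes when the variety is drawn at random from a family.

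Throughout, $V$ is a smooth projective variety over $\Q$ and $f:V\to\PP^n_\Q$ is a dominant morphism with geometrically integral generic fibre. For a point $z\in\PP^n_\Q$ of codimension $1$, let $\delta_z$ be the proportion of the absolute Galois group of its residue field that fixes some geometric irreducible component of $f^{-1}(z)$ of multiplicity $1$. The invariant of Loughran and Smeets~\cite{LSm} is $\Delta:=\sum_z(1-\delta_z)$, and we always assume that $\Delta\neq0$. Let $\bP_B$ be the uniform probability measure on the points $x\in\PP^n(\Q)$ of Weil height at most $B$. Put
\[
\omega_f(x,y):=\#\{p\le y: f^{-1}(x)(\Q_p)=\varnothing\},\qquad L:=\Delta\log\log B,
\]
and consider, under $\bP_B$, the random path
\[
X_B(t):=\frac{\omega_f(x,\exp(\log^tB))-tL}{\sqrt L},\qquad 0\le t\le1.
\]

Loughran and Sofos~\cite{LS} proved that $X_B(1)$ is asymptotically normal. The main theorem of Sofos~\cite[Th.~1.8]{So} states that the whole path converges in distribution, in the Skorohod space $D=D[0,1]$, to a standard Brownian motion $W$. Later work has dealt with the gaps between obstructing primes~\cite{So2} and with large deviations of their number~\cite{PS}. The proof in~\cite{So} goes through moments and tightness and gives no rate of convergence, and we know of none in the later literature. This leaves two questions.

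\begin{question}\label{q:1} How far is $X_B$ from Brownian motion?\end{question}
\begin{question}\label{q:2} How does the answer depend on the amount by which time may be distorted when two paths are compared?\end{question}

\begin{definition}
For $1\le R\le\infty$ and $F,G\in D$ let
\[
d_R(F,G):=\inf_\lambda\max\{R\|\lambda-\mathrm{id}\|_\infty,\ \|F-G\circ\lambda\|_\infty\},
\]
where $\lambda$ runs over the increasing homeomorphisms of $[0,1]$ and $\infty\cdot0:=0$. For random paths $X,Y$ let $\pi_R(X,Y)$ be the infimum of those $\eps$ for which $X$ and $Y$ can be coupled so that $\bP(d_R(X,Y)>\eps)\le\eps$.
\end{definition}

Thus $d_1$ is the Skorohod metric used in~\cite{So} and $d_\infty$ is the uniform metric. By Strassen's theorem~\cite[\S11.6]{Du}, $\pi_R(X_B,W)$ is the corresponding Prokhorov distance, and the theorem of Sofos says that $\pi_1(X_B,W)\to0$.

\subsection{The rate of convergence}
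Our main result answers Question~\ref{q:1}.

\begin{theorem}\label{t:main}
For all sufficiently large $B$ we have
\[
\pi_1(X_B,W)\asymp_f\frac1{\sqrt{\log\log B}}.
\]
\end{theorem}

In other words, outside an event of probability $O(L^{-1/2})$, the function $\omega_f(x,y)-\Delta\log\log y$ stays within a \emph{bounded} distance of a Brownian path for all $\mathrm e\le y\le B$, once the time $\Delta\log\log y$ is moved by $O(\sqrt L)$. In particular, there is $\eps\ll L^{-1/2}$ such that every Borel set $\mathcal A\subset D$ satisfies
\[
|\bP_B(X_B\in\mathcal A)-\bP(W\in\mathcal A)|\le\eps+\bP\big(d_1(W,\mathcal A)\le\eps,\ d_1(W,D\setminus\mathcal A)\le\eps\big).
\]

For the prime factors of a random integer, convergence to Brownian motion is due to Billingsley~\cite{Bi} and Philipp~\cite{Ph}. Arratia~\cite[\S1]{Ar} explains that the optimal rate there, measured by the expected uniform distance, is $(\log L)/\sqrt L$. The logarithm comes from the approximation of a Poisson process by Brownian motion, as in the work of Koml\'os, Major and Tusn\'ady~\cite{KMT}. Theorem~\ref{t:main} shows that it is absent in the Skorohod metric. The whole path converges at the rate that R\'enyi and Tur\'an~\cite{RT} found for the Erd\H os--Kac theorem.

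\subsection{From the Skorohod metric to the uniform metric}
The next result contains Theorem~\ref{t:main} and answers Question~\ref{q:2}.

\begin{theorem}\label{t:range}
For all sufficiently large $B$, and uniformly for $1\le R\le\infty$, we have
\[
\pi_R(X_B,W)\asymp_f\frac{\log(1+\min\{R,L\})}{\sqrt L}.
\]
\end{theorem}

Hence the rate $L^{-1/2}$ holds exactly when $R$ is bounded, and the distortion $O(\sqrt L)$ above cannot be replaced by $o(\sqrt L)$. In the uniform metric the exact order is $(\log\log\log B)/\sqrt{\log\log B}$. We determine orders of magnitude only, not leading constants.

\begin{remark}
The only arithmetic input is Lemma~\ref{l:input}. Its analogue for a uniformly chosen integer $x\le B$ is trivially true, with $s_p(x)=\mathbf 1_{p\mid x}$, $g(x)=x$ and $\Delta=1$. Both theorems therefore also hold in the setting of Billingsley and Philipp.
\end{remark}

\subsection{Extreme values}
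Time changes do not affect the maximum of a path. This gives an error term in the limit laws of~\cite[Th.~1.9, Th.~1.11]{So}.

\begin{corollary}\label{c:max}
Uniformly for $z>0$ we have
\begin{align*}
\bP_B\Big(\max_{p\le B}\frac{\omega_f(x,p)-\Delta\log\log p}{\sqrt L}\ge z\Big)&=\sqrt{\frac2\pi}\int_z^\infty \mathrm e^{-t^2/2}\,\mathrm dt+O(L^{-1/2}),\\
\bP_B\Big(\max_{p\le B}\frac{|\omega_f(x,p)-\Delta\log\log p|}{\sqrt L}\ge z\Big)&=\bP\big(\max_{[0,1]}|W|\ge z\big)+O(L^{-1/2}).
\end{align*}
\end{corollary}

\subsection{The connection with the Poisson process}
Let $\Pi$ be a Poisson process of rate $1$ and put $\Pi_T(t):=(\Pi(Tt)-Tt)/\sqrt T$. Our proof has an arithmetic half and a probabilistic half.

\begin{proposition}\label{p:arith}
Let $T=\lfloor L\rfloor$ with $B$ large. Then $\pi_R(X_B,\Pi_T)\ll L^{-1/2}$ for $R\le L^{1/6}$, and $\pi_\infty(X_B,\Pi_T)\ll L^{-1/2}\log L$.
\end{proposition}

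This is proved in \S\ref{s:arith}. The starting point is the model of Kubilius; see Gorodetsky~\cite{Go} for its history and a recent general form. Neither the smallest nor the largest obstructing primes behave like a Poisson process, and discarding them causes an unbounded error. We show that they can be absorbed by a time change near the two ends of the path.

\begin{theorem}\label{t:poisson}
For large $T$ and $1\le R\le\infty$ we have $\pi_R(\Pi_T,W)\asymp T^{-1/2}\log(1+\min\{R,T\})$.
\end{theorem}

This is proved in \S\ref{s:prob}, and we are not aware of an earlier proof even for $R=1$. A classical embedding keeps the Poisson path within distance $1$ of a Brownian path. However, the two clocks do not stop together, and they drift too far apart too often. We correct the clock by stretching the Poisson path. The spatial error that this creates is then cancelled by a drift whose cost in relative entropy is $O(1/T)$.

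\begin{notation}
Implied constants and the positive constants $c,C$ may depend on $f$; in \S\ref{s:prob} they are absolute. Two functions $F,G$ on $[0,T]$ are \emph{$(s,K)$-close} if $\|\lambda-\mathrm{id}\|_\infty\le s$ and $\|F-G\circ\lambda\|_\infty\le K$ for some increasing homeomorphism $\lambda$ of $[0,T]$. \emph{With high probability} means outside an event of probability $O(1/T)$. Probability spaces are enlarged and couplings are glued without comment. In particular, $\pi_R$ satisfies the triangle inequality.
\end{notation}

\section{Modelling by a Poisson process}\label{s:arith}

In this section $B$ is large and $T=\lfloor L\rfloor$.

\subsection{Auxiliary results from number theory}

\begin{lemma}[Loughran--Smeets, Loughran--Sofos]\label{l:input}
There are a constant $A$, a non-zero integral form $g$ and, for each prime $p>A$, a function $s_p:\PP^n(\Z/p^2\Z)\to\{0,1,*\}$ with the following properties.
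\begin{enumerate}
\item Let $x\in\PP^n(\Q)$. The fibre $f^{-1}(x)$ has a $\Q_p$-point if $s_p(x)=0$ and has none if $s_p(x)=1$. If $s_p(x)\ne0$ then $p\mid g(x)$, where $x$ is written in coprime integer coordinates.
\item The proportion of classes with $s_p=*$ is $O(p^{-2})$. The proportion $\sigma_p$ with $s_p\neq0$ satisfies $\sigma_p\le\min\{1/2,C/p\}$ and $\sum_{A<p\le y}\sigma_p=\Delta\log\log y+O(1)$.
\item If $q\le B^{1/5}$ and $\Upsilon\subset\PP^n(\Z/q\Z)$ then
\[
\bP_B(x\bmod q\in\Upsilon)=\big(1+O(B^{-1/2})\big)\,\#\Upsilon/\#\PP^n(\Z/q\Z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a model of $f$ over $\Z$ and a square-free form $g$ outside whose zero set $f$ is smooth. Put $s_p=0$ if the fibre modulo $p$ is split and the model is flat along it. Put $s_p=1$ if that fibre is non-split, $p\,\|\,g(x)$, and $x\bmod p$ avoids the exceptional locus of~\cite[Th.~2.8]{LSm}. Put $s_p=*$ otherwise. The locus above which $f$ is not flat has codimension at least $2$, so it has density $O(p^{-2})$. Parts (1) and (2) are now contained in Lemmas~3.2 and~3.3, Proposition~3.6 and the proof of Proposition~3.4 of~\cite{LS}. Part (3) follows from~\cite[Prop.~2.1]{LS}, whose relative error is $\ll2^{\omega(q)}(q^{n+1}B^{-n}+qB^{-1}\log B)$.
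\end{proof}

Let $\tilde s_p$, for $p>A$, be independent random variables, each distributed as the value of $s_p$ at a uniformly chosen class. Write $s^{(u)}(x)$ and $\tilde s^{(u)}$ for the vectors $(s_p(x))$ and $(\tilde s_p)$ indexed by $A<p\le B^{1/u}$. For such a vector $a$ let $d(a):=\prod_{a_p\neq0}p$.

\begin{lemma}\label{l:sieve}
There is a constant $u_0$ such that, if $u_0\le u\le L$ and $d(a)\le B^{1/20}$, then
\[
\bP_B(s^{(u)}(x)=a)\ge(1-u^{-u/50})\,\bP(\tilde s^{(u)}=a).
\]
\end{lemma}

\begin{proof}
Put $X=\prod_{p\mid d(a)}\bP(\tilde s_p=a_p)$ and $\mathcal P=\{p:a_p=0\}$. Let $e\le B^{1/20}$ be a product of distinct primes of $\mathcal P$. By Lemma~\ref{l:input}(3), the probability that $s_p(x)=a_p$ for all $p\mid d(a)$ and $s_p(x)\ne0$ for all $p\mid e$ is $X\prod_{p\mid e}\sigma_p+r_e$, with $r_e\ll B^{-1/2}X\prod_{p\mid e}\sigma_p$. The fundamental lemma of sieve theory~\cite[Th.~18.11]{Ko} gives
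\[
\bP_B(s^{(u)}(x)=a)=\big(1+O((u/20)^{-u/40})\big)X\prod_{p\in\mathcal P}(1-\sigma_p)+O\Big(\sum_{e\le B^{1/20}}|r_e|\Big).
\]
By Lemma~\ref{l:input}(2), the last sum is $\ll B^{-1/3}X\prod_{\mathcal P}(1-\sigma_p)$. This suffices because $u\le L$.
\end{proof}

\subsection{A coupling that is exact away from the ends}
For $i\ge1$ let the $i$-th \emph{block} $\mathcal P_i$ consist of the primes $p>A$ with $i-1<\sum_{A<q\le p}\sigma_q\le i$. Then
\begin{equation}\label{e:block}
\Delta\log\log p=i+O(1)\quad(p\in\mathcal P_i),\qquad\sum_{p\in\mathcal P_i}\sigma_p=1+O(1/\min\mathcal P_i).
\end{equation}
For $1\le i\le T$ let $c_i'=c_i'(x)$ be the number of $p\in\mathcal P_i$ with $f^{-1}(x)(\Q_p)=\varnothing$. For integers $u\ge1$ put
\[
\ell(u):=\lceil\sqrt u\,\rceil,\qquad I_u:=\{1\le i\le T: i\le\ell(u)\text{ or }i>T-\ell(u)\}.
\]

\begin{lemma}\label{l:couple}
One can couple $x$ with independent Poisson variables $c_1,\dots,c_T$ of mean $1$, and define events $E_1,E_2,\dots$, so that the following hold.
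\begin{enumerate}
\item We have $\bP(E_u)\ll u^{-cu}$, and $E_u$ is independent of $(c_i)_{i\notin I_u}$.
\item With high probability there is $u\le\log T$ such that $E_u$ occurs, $c_i=c_i'$ for all $i\notin I_u$, and $\sum_{i\in I_u}(c_i+c_i')\ll u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_i=\#\{p\in\mathcal P_i:\tilde s_p\ne0\}$. Couple $b_i$ optimally with a Poisson variable $c_i$ of mean $1$, independently for different $i\ge1$. Call the $i$-th block \emph{irregular} if $b_i\ne c_i$ or if $\tilde s_p=*$ for some $p\in\mathcal P_i$. By Le Cam's inequality, $b_i$ is within total variation distance $\sum_{\mathcal P_i}\sigma_p^2$ of a Poisson variable with the same mean. Hence, by~\eqref{e:block}, the $i$-th block is irregular with probability $\ll1/\min\mathcal P_i\ll\exp(-i^3)$.

Let $\zeta$ be an independent uniform variable on $[0,1]$. Fix a small $\eta>0$ and then a large integer $u_0$. For $u\le u_0$ let $E_u$ be the sure event. For $u>u_0$ let $E_u$ be the event that
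\[
\zeta\le(u-1)^{-(u-1)/50},\quad\text{or}\quad\sum_{i\in I_u}(b_i+c_i)\ge\eta u,\quad\text{or block $\ell(u)$ is irregular}.
\]
A Poisson variable or a sum of independent Bernoulli variables, of mean $\mu$, is at least $k$ with probability at most $(\mathrm e\mu/k)^k$. Taking $\mu\ll\sqrt u$ and $k=\eta u/2$ proves (1). Let $J$ be the largest $u$ for which $E_u$ occurs. Then $J\ge u_0$, and $J\le\log T$ with high probability.

Suppose that $J\le u\le\log T$. We claim that $d(\tilde s^{(u)})\le B^{1/20}$. Since $u_0$ is large, only blocks $i\le T$ are involved. As $E_{u+1}$ fails, the blocks in $I_{u+1}$ contribute at most $\eta(u+1)/u$ to $\log d(\tilde s^{(u)})/\log B$. Every other block has index $T+1-j$ with $j^2>u$. It lies in $I_{j^2}$ and $E_{j^2}$ fails, so by~\eqref{e:block} it contributes $\ll\eta j^2\mathrm e^{-j/\Delta}$. The total is $O(\eta)$, which proves the claim. We also have $\zeta>u^{-u/50}$. Hence Lemma~\ref{l:sieve} gives, for every $a$,
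\begin{equation}\label{e:hall}
\bP(J\le u,\ \tilde s^{(u)}=a)\le\bP_B(s^{(u)}(x)=a)\qquad(u_0\le u\le\log T).
\end{equation}

We now define $x$ in the manner of a maximal coupling. For $u=u_0,u_0+1,\dots,\lfloor\log T\rfloor$ in turn, and for each $a$, assign to the event $\{J=u,\ \tilde s^{(u)}=a\}$ an equal amount of the unused mass of $\bP_B$ on $\{s^{(u)}(x)=a\}$. The mass already taken from this set is $\bP(J<u,\ \tilde s^{(u)}=a)$, so~\eqref{e:hall} shows that enough remains. On $\{J>\log T\}$ use the mass that is left over. Then $x$ has law $\bP_B$, and $s^{(J)}(x)=\tilde s^{(J)}$ whenever $J\le\log T$.

With high probability $u:=J\le\log T$ and $g(x)\ne0$. A block $i\notin I_u$ is not irregular, because $E_{i^2}$ fails. Its primes satisfy $\log p/\log B\ll \mathrm e^{-\sqrt u/\Delta}$, so they are at most $B^{1/u}$. Thus $c_i'=b_i=c_i$. Finally, $\sum_{I_u}(b_i+c_i)<\eta(u+1)$, and $g(x)$ has $O(u)$ prime factors exceeding $B^{1/u}$. This proves (2).
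\end{proof}

\subsection{Absorbing the ends}
We shall use the following observation several times.

\begin{lemma}\label{l:close}
Let $K\ge1$, $0=t_0<\dots<t_N=T$ and $0=t_0'<\dots<t_N'=T$. Suppose that $F$ is within $K$ of a continuous monotone function on each $[t_{k-1},t_k]$, and that the same holds for $G$ on each $[t_{k-1}',t_k']$. If $|F(t_k)-G(t_k')|\le K$, $|t_k-t_k'|\le s$ and $t_k-t_{k-1}\le s$ for all $k$, then $F$ and $G$ are $(2s,O(K))$-close.
\end{lemma}

\begin{proof}
A continuous monotone function is within $1$ of a strictly monotone one, which becomes linear after a change of parameter. Match $[t_{k-1},t_k]$ with $[t_{k-1}',t_k']$ through these parameters.
\end{proof}

For $\mathbf c=(c_1,\dots,c_T)$ let $F_{\mathbf c}$ be the piecewise linear function with $F_{\mathbf c}(k)=\sum_{i\le k}(c_i-1)$. In Lemma~\ref{l:couple} the distance between $F_{\mathbf c}$ and $F_{\mathbf c'}$ is not bounded. We now find a better coupling.

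\begin{lemma}\label{l:ends}
Let $m=\lfloor T^{1/3}\rfloor$. One can couple $\mathbf c$ and $\mathbf c'$ so that $F_{\mathbf c}$ and $F_{\mathbf c'}$ are $(2m,O(1))$-close with high probability.
\end{lemma}

\begin{proof}
To a string of non-negative integers attach a word $w(\cdot)$ in the letters $+$ and $-$: replace each $0$ by $-$ and each $j\ge1$ by $j-1$ copies of $+$. Put
\[
z(\mathbf c):=\big(w(c_m,\dots,c_1),\ (c_{m+1},\dots,c_{T-m}),\ w(c_{T-m+1},\dots,c_T)\big).
\]
Make the set of such triples into a graph by joining two triples when one comes from the other by appending a letter to one of its words.

If $\dist(z(\mathbf c),z(\mathbf c'))\le K$, where $K\ge1$, then $F_{\mathbf c}$ and $F_{\mathbf c'}$ are $(2m,O(K))$-close. Indeed, on $[m,T-m]$ they differ by a constant of size at most $K$. On each end window, read outwards, they follow the walks spelled by their words, which agree except for at most $K$ final letters. So Lemma~\ref{l:close} applies, if in each window we mark the times at which the common letters, other than the last, are completed.

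Work in the coupling of Lemma~\ref{l:couple}. For $u\le\log T$ let $z_u(\mathbf c)$ be the triple formed after the entries indexed by $I_u$ are deleted from the two windows. Let $\mathcal B_u$ be the event that each shortened window has at most $3m/4$ entries different from $1$. Since $1/\mathrm e>1/4$, with high probability all the $\mathcal B_u$ occur. We claim that if a triple $z$ comes from a triple $y$ by appending $j\le m/20$ letters in all, then
\begin{equation}\label{e:insert}
\bP(\mathcal B_u,\ z_u(\mathbf c)=y)\le10^j\mathrm e^{2\ell(u)}\,\bP(z(\mathbf c)=z).
\end{equation}
By independence it is enough to treat one window. Let $\ell=\ell(u)$. The entries different from $1$ in the shortened window form a given string $(v_1,\dots,v_r)$ with probability $\binom{m-\ell}r\mathrm e^{\ell-m}/\prod v_i!$. Those in the full window form this string, followed by $j$ prescribed entries from $\{0,2\}$, with probability at least $\binom m{r+j}2^{-j}\mathrm e^{-m}/\prod v_i!$. For $r\le3m/4$ we have $\binom m{r+j}\ge5^{-j}\binom mr$. Summing over the strings with a given word proves~\eqref{e:insert}.

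Let $K$ be a large integer, let $\mathcal A$ be any set of triples, and let $\mathcal S$ be the set of triples at distance exactly $K$ from $\mathcal A$. Suppose that $z(\mathbf c')\in\mathcal A$, that $\dist(z(\mathbf c),\mathcal A)\ge K$, and that $u$ is as in Lemma~\ref{l:couple}(2). Both $z(\mathbf c)$ and $z(\mathbf c')$ come from $z_u(\mathbf c)$ by appending letters, and the resulting path between them has length at most $Cu$. Hence $u\ge K/C$, and the path contains some $z\in\mathcal S$. Given $z$, there are at most $(Cu+1)^2$ possibilities for $z_u(\mathbf c)$. By Lemma~\ref{l:couple}(1) and~\eqref{e:insert},
\[
\bP\big(z(\mathbf c')\in\mathcal A,\ \dist(z(\mathbf c),\mathcal A)\ge K\big)\le\bP(z(\mathbf c)\in\mathcal S)\sum_{u\ge K/C}\bP(E_u)\mathrm e^{O(u)}+O(1/T).
\]
Fix $K$ so large that the sum is at most $1$. Adding $\bP(\dist(z(\mathbf c),\mathcal A)<K)$ gives
\[
\bP(z(\mathbf c')\in\mathcal A)\le\bP(\dist(z(\mathbf c),\mathcal A)\le K)+O(1/T),
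\]
uniformly in $\mathcal A$. By Strassen's theorem~\cite[Th.~11.6.2]{Du}, there is a coupling in which $\dist(z(\mathbf c),z(\mathbf c'))\le K$ with high probability.
\end{proof}

\subsection{Proof of Proposition~\ref{p:arith}}
Let $G(t)=\sqrt L\,X_B(t/T)$ on $[0,T]$, and assume that $g(x)\neq0$. Fix a large constant $k_0$. For $k_0\le k\le T-k_0$, the last prime of $\mathcal P_k$ is reached at a time $t_k'=k+O(1)$ in $(0,T)$, and $G(t_k')=F_{\mathbf c'}(k)+O(1)$. Also $G-F_{\mathbf c'}$ is bounded at $0$. It is bounded at $T$ because $g(x)$ has $O(1)$ prime factors exceeding $B^c$. On an interval of bounded length both functions are within $O(1)$ of a continuous non-decreasing function. By Lemma~\ref{l:close}, $G$ and $F_{\mathbf c'}$ are $(O(1),O(1))$-close. The same is true of $\Pi(t)-t$ and $F_{\mathbf c}$ if we take $c_i=\Pi(i)-\Pi(i-1)$.

By Lemma~\ref{l:ends}, we can therefore make $G$ and $\Pi(t)-t$ be $(O(T^{1/3}),O(1))$-close with high probability. Normalising $\Pi(t)-t$ by $\sqrt L$ instead of $\sqrt T$ changes it by $O(T^{-1/2})$ with high probability. This proves the first bound.

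For the second bound use the coupling of Lemma~\ref{l:couple}. With high probability $\|F_{\mathbf c}-F_{\mathbf c'}\|_\infty$ and all $c_i,c_i'$ are $O(\log T)$. A bounded time change then alters $F_{\mathbf c}$ and $F_{\mathbf c'}$ by $O(\log T)$.\qed

\section{From the Poisson process to Brownian motion}\label{s:prob}

The main step in the proof of Theorem~\ref{t:poisson} is Proposition~\ref{p:steer}, which couples the two processes on an interval when their total increments nearly agree. The increments are matched in \S\ref{s:skeleton}, and the lower bound is proved in \S\ref{s:lower}.

\subsection{Auxiliary facts from probability theory}
For a sequence $\xi=(\xi_0,\dots,\xi_N)$ put
\[
[\xi]:=\max_{k<l}|\xi_l-\xi_k|\Big(\frac N{l-k}\Big)^{1/4},\qquad\Lip(\xi):=N\max_k|\xi_k-\xi_{k-1}|,\qquad m_k:=N-k.
\]
Note that $[\xi]\le\Lip(\xi)$. We call $\xi$ \emph{pinned} if $\xi_0=\xi_N=0$. A sequence whose formula makes sense only for $k<N$ is given the value $0$ at $k=N$.

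If $Y$ is pinned, $w_N=0$ and $|w_k-w_{k-1}|\le\gamma$ for all $k$, then
\begin{equation}\label{e:product}
[wY/m]\le3\gamma[Y].
\end{equation}
This follows from $|w_k/m_k|\le\gamma$, $|w_l/m_l-w_k/m_k|\le2\gamma(l-k)/m_k$ and $|Y_k|\le[Y](m_k/N)^{1/4}$.

\begin{lemma}\label{l:bern}
Let $d_j$ be martingale differences with $\E(\mathrm e^{|d_j|/b}\mid\text{past})\le2$. Let $Y$ be either of the sequences $Y_k=\sum_{j\le k}d_j$ and $Y_k=m_k\sum_{j\le k}d_j/m_j$. For $z\ge1$ and $k<l\le N$ we have
\[
\bP\big(|Y_l-Y_k|>Cbz\sqrt{l-k}\big)\le2\mathrm e^{-\min\{z^2,z\sqrt{l-k}\}},\qquad
\bP\big([Y]>Cbz\sqrt N\big)\ll \mathrm e^{-\min\{z^2,zN^{1/4}\}}.
\]
\end{lemma}

\begin{proof}
We have $Y_l-Y_k=\sum w_jd_j$ with $|w_j|\le1$ and $\sum w_j^2\le3(l-k)$. For the second sequence the weights are $-(l-k)/m_j$ for $j\le k$ and $m_l/m_j$ for $k<j\le l$. The first bound is thus Bernstein's inequality. Apply it, with $2z(N/h)^{1/4}$ in place of $z$, to all intervals $[ih,(i+1)h]\subset[0,N]$ with $h$ a power of $2$. Every interval is a union of these, with at most two of each length, and the second bound follows.
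\end{proof}

Let $Q(a,\cdot)$ be the quantile function of the gamma law with density $y^{a-1}\mathrm e^{-y}/\Gamma(a)$.

\begin{lemma}\label{l:gamma}
Let $|a-1|\le1/20$, $|\beta|\le1/10$ and $\lambda\ge1/2$.
\begin{enumerate}
\item For $0<v<1$ we have $|Q(a,v)-Q(1,v)|\ll|a-1|(1+Q(2,v))$.
\item Let $G$ be gamma with shape $a$, and let $H$ be beta with parameters $(a,\lambda)$. The relative entropy of the law of $(1+\beta)G/\lambda$ with respect to that of $-\log(1-H)$ is $\ll(a-1)^2/\lambda^2+\beta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_a$ be the gamma distribution function. Then $\partial_aF_a(y)$ is the integral of $(\log t-\Gamma'(a)/\Gamma(a))F_a'(t)$ over $(0,y)$, and also minus its integral over $(y,\infty)$. Using the first expression for $y\le1$ and the second for $y>1$ gives $|\partial_aF_a(y)|\ll(1+y)F_a'(y)$. Hence $0\le\partial_aQ\ll1+Q$, which proves (1).

The two densities in (2) are proportional to $y^{a-1}\mathrm e^{-\lambda y/(1+\beta)}$ and $(1-\mathrm e^{-y})^{a-1}\mathrm e^{-\lambda y}$. The second expression is $\mathrm e^{\phi}$ times the first, where $|\phi|\le(2|a-1|/\lambda+|\beta|)G\le G/2$ at $y=(1+\beta)G/\lambda$. The relative entropy is $\log\E \mathrm e^\phi-\E\phi\le\E(\phi^2\mathrm e^{|\phi|})$.
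\end{proof}

\subsection{Smoothing without looking ahead}
The next lemma uses soft thresholding, a device familiar from the work of Donoho and Johnstone~\cite{DJ}.

\begin{lemma}\label{l:smooth}
For large $N$ there is a measurable map $\xi\mapsto\mathcal M\xi$ from pinned sequences to pinned sequences such that
\begin{enumerate}
\item $(\mathcal M\xi)_k$ depends only on $\xi_0,\dots,\xi_{k-1}$;
\item $\Lip(\mathcal M\xi)\le\min\{C[\xi]^7,N^{1/10}\}$, and $\mathcal M\xi=0$ if $[\xi]\le c$;
\item $\max_k|(\mathcal M\xi)_k-\xi_k|\ll1$ if $[\xi]\le N^{1/100}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi(t)=\xi_{\lfloor Nt\rfloor}$ on $[0,1]$ and $\xi(t)=0$ for $t<0$. Put $\phi_{-1}=0$ and, for $1\le2^i\le N$,
\[
\phi_i(t)=\min\{1,2^i(1-t)\}\,2^i\int_{t-2^{-i}}^t\xi(s)\,\mathrm ds.
\]
Then $\phi_i(0)=\phi_i(1)=0$. Since $\xi$ is pinned, $|\phi_i-\xi|\ll[\xi]2^{-i/4}$ on $[0,1]$, and $\phi_i$ has Lipschitz constant $O([\xi]2^{3i/4})$. Let
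\[
\Phi=\sum_{1\le2^i\le N}\operatorname{sgn}(\phi_i-\phi_{i-1})\max\{|\phi_i-\phi_{i-1}|-2^{-i/8},0\}.
\]
The $i$-th term vanishes unless $2^{i/8}\ll[\xi]$. So $\Phi$ has Lipschitz constant $O([\xi]^7)$, and it vanishes if $[\xi]$ is small. By telescoping, $|\Phi-\xi|\ll1+[\xi]N^{-1/4}$.

Now let $(\mathcal M\xi)_0=0$, and let $(\mathcal M\xi)_k$ be the number $y$ nearest to $\Phi(k/N)$ subject to $|y-(\mathcal M\xi)_{k-1}|\le N^{-9/10}$ and $|y|\le m_kN^{-9/10}$. These constraints are compatible by induction. They are inactive if $\Phi$ has Lipschitz constant at most $N^{1/10}$. All three properties follow.
\end{proof}

\subsection{A Poisson process inside Brownian motion}
We iterate the Az\'ema--Yor embedding of $1-E$, where $E$ is exponential; see~\cite[Ch.~VI]{RY}. What matters for us is that stopping $W$ at a fixed time leaves the embedded points exactly uniform.

\begin{lemma}\label{l:embed}
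There is a constant $\alpha$ with the following property. For large $T$ one can define from $W$ an integer $N$, numbers $0=\tau_0<\dots<\tau_N=T$ and $0=S_0<\dots<S_N$, a sequence $(r_k)_{k\ge0}$ and a $\sigma$-algebra $\cG$ such that, with $X_k:=k-S_k$, the following hold.
\begin{enumerate}
\item We have $|W(\tau_k)-X_k|\le1$, and $W$ is within $1$ of a continuous monotone function on each $[\tau_{k-1},\tau_k]$.
\item The variables $N,S_N,W(T),r_k$ are $\cG$-measurable. Given $\cG$, the numbers $S_1,\dots,S_{N-1}$ are the order statistics of $N-1$ independent uniform points in $[0,S_N]$.
\item The sequence $(r_k)$ is a random walk from $0$ whose steps have a fixed centred law with an exponential moment. Also $\bP(|N-T|>Cz\sqrt T)\ll \mathrm e^{-\min\{z^2,z\sqrt T\}}$ for $z\ge1$.
\item With high probability, for all $1\le k\le N$ the differences $\tau_k-\tau_{k-1}$ and $S_k-S_{k-1}$ are $O(\log T)$, and
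\begin{equation}\label{e:clock}
\tau_k=k+r_k-(1-\alpha)X_k+O(\sqrt T).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\tau_0=0$, and let $\bar\tau_k$ be the first time after $\bar\tau_{k-1}$ at which $W$ exceeds by $1$ its minimum since $\bar\tau_{k-1}$. On $[\bar\tau_{k-1},\bar\tau_k]$ put $s(t)=k-1-\min_{[\bar\tau_{k-1},t]}W$. Then $s$ is continuous and non-decreasing, and $k-1\le W+s\le k$ on this interval. Let $\bar S_k=s(\bar\tau_k)$ and define $N$ by $\bar\tau_{N-1}\le T<\bar\tau_N$. Put $\tau_k=\min\{\bar\tau_k,T\}$ and $S_k=s(\tau_k)$. This gives (1).

By It\^o's theorem~\cite[Ch.~XII]{RY}, the excursions of $W$ above its running minimum, indexed by the depth of that minimum, form a Poisson point process. Those that reach height $1$ have rate $1$. We restart at each $\bar\tau_k$ and index excursions by the value of $s$. This yields three independent objects:
\begin{itemize}
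\item the points $\bar S_k$, which form a Poisson process of rate $1$;
\item the successive excursions that reach height $1$, stopped there, which are independent and identically distributed, with durations $\rho_1,\rho_2,\dots$;
\item the Poisson point process of the smaller excursions.
\end{itemize}
Let $\Sigma(s)$ be the total duration of the smaller excursions of index at most $s$, and let $D_k=\rho_1+\dots+\rho_k$. Then $\Sigma$ is a subordinator and $\bar\tau_k=\Sigma(\bar S_k)+D_k$. By L\'evy's theorem, $\bar\tau_1$ is distributed as the exit time of $W$ from $(-1,1)$, so it has mean $1$ and an exponential moment. Hence $\rho_1$ and $\Sigma(1)$ have exponential moments, and $\E\Sigma(1)=1-\alpha$ with $\alpha:=\E\rho_1$.

Put $r_k=\Sigma(k)+D_k-k$. Part (3) follows on applying Bernstein's inequality to $\bar\tau_k-k$. The same inequality shows that the following hold with high probability:
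\begin{itemize}
\item $N\le2T$;
\item for $k\le2T$ we have $|\bar S_k-k|\le T^{3/5}$, and the steps of $\bar\tau_k$ and $\bar S_k$ are $O(\log T)$;
\item $\Sigma(s')-\Sigma(s)=(1-\alpha)(s'-s)+O(\sqrt T)$ whenever $s,s'\le3T$ and $|s'-s|\le T^{3/5}$.
\end{itemize}
These imply (4).

Let $\cG$ be generated by the two families of excursions together with $N$, $S_N$ and $W(T)$. Fix $j\ge1$, and condition on the two families and on $\bar S_j$. Then $\bar S_1,\dots,\bar S_{j-1}$ are uniform order statistics in $[0,\bar S_j]$. Let $t_j=\inf\{s\ge0:\Sigma(s)+D_{j-1}>T\}$. Up to a null set, $N=j$ if and only if $\Sigma(\bar S_j)+D_j>T$ and $\bar S_{j-1}<t_j$. The first condition is already decided, and the second only confines the uniform points to $[0,t_j]$. On this event $S_N=\min\{\bar S_j,t_j\}$, and $W(T)$ equals $j-1-S_N$ plus the height of the excursion of index $S_N$ at time $T-\Sigma(S_N-)-D_{j-1}$. Neither depends on $\bar S_1,\dots,\bar S_{j-1}$. This proves (2).
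\end{proof}

\subsection{Steering the Poisson path}

\begin{proposition}\label{p:steer}
Fix $C_0\ge2$. Let $T$ be large, $1\le M\le T^{1/20}$ and $K=C_0\log2M$. Let $\nu\ge0$ be a random integer that is conditionally independent of $W$ given $W(T)$. One can construct $\nu$ points which, given $W(T)$ and $\nu$, are independent and uniform in $[0,T]$, and whose counting function $\Pi$ has the following property. Outside an event of probability $O(T^{-1/2}M^{-2})$, if $|\nu-T-W(T)|\le K$ then $W$ and $\Pi(t)-t$ are $(O(M^{1/4}\sqrt T),O(K))$-close on $[0,T]$. The implied constants depend only on $C_0$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{l:embed} and adjoin $\nu$ to $\cG$; part (2) remains true by conditional independence. Put $\eps=T^{-1/2}$ and $N'=\nu+1$. We work on the $\cG$-measurable event
\[
|\nu-T-W(T)|\le K,\qquad|N-T|\le T^{3/5},\qquad|W(T)|\le T^{3/5}.
\]
The last two conditions hold with high probability. Off this event we choose the $\nu$ points independently of everything else and set all auxiliary variables to $0$.

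Call a random variable \emph{tame} if each of its moments is bounded in terms of $C_0$ and the order of the moment. Let
\[
Z:=1+\eps\big(|N'-N|+|X_N|+[(r_0,\dots,r_N)]\big).
\]
By Lemmas~\ref{l:bern} and~\ref{l:embed}(3),
\begin{equation}\label{e:Z}
\bP(Z>Cz)\ll \mathrm e^{-\min\{z^2,zT^{1/5}\}}\qquad(z\ge1).
\end{equation}
By R\'enyi's representation of order statistics, we can write
\[
S_N-S_k=S_N\exp\Big(-\sum_{j\le k}\frac{G_j}{m_j}\Big),\qquad G_k=Q(1,U_k)\qquad(1\le k<N),
\]
where the $U_k$ are independent and uniform on $(0,1)$ given $\cG$. The word \emph{predictable} refers to the filtration generated by $\cG$ and $U_1,U_2,\dots$. Put $A_k=\sum_{j\le k}(1-G_j)/m_j$.

\smallskip
\emph{Step 1: correcting the clock.} Let $\ell_k=\min\{1,2k/N\}$ and $\theta=M^{1/4}\sqrt T$. Define
\[
\eta_k=r_k-\frac kNr_N+\alpha m_kA_k+(N'-N)\Big(\frac kN-\ell_k\Big),\qquad v=\theta\,\mathcal M(\eta/\theta),
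\]
\[
u_k=k+(N'-N)\ell_k+v_k,\qquad a_k=u_k-u_{k-1},\qquad m_k'=N'-u_k.
\]
The sequence $\eta$ is pinned, and $\eps[\eta]$ is tame by Lemma~\ref{l:bern} and~\eqref{e:Z}. The sequence $u_k$ is predictable, with $u_0=0$ and $u_N=N'$. Let $\gamma=\max_k|a_k-1|$, so that $|m_k'/m_k-1|\le\gamma$. Lemma~\ref{l:smooth}(2) shows that $\gamma\le T^{-1/3}$ always, that $\gamma/\eps$ is tame, and that
\begin{equation}\label{e:v}
\bP(v\ne0)\le\bP(\eps[\eta]>cM^{1/4})\ll M^{-20}.
\end{equation}
If $v=0$ then $\gamma\le3\eps Z$, and $a_k=1$ for $k\ge N/2+1$.

\smallskip
\emph{Step 2: correcting the height.} Put $G_k'=Q(a_k,U_k)$ and $A_k'=\sum_{j\le k}(a_j-G_j')/m_j'$, and consider the pinned sequence
\[
\xi_k=m_k'A_k'-m_kA_k+X_N\Big(\frac{u_k}{N'}-\frac kN\Big).
\]
We have $A_k'-A_k=\sum_{j\le k}d_j/m_j$, where the $d_j=(a_j-G_j')m_j/m_j'-(1-G_j)$ are martingale differences. By Lemma~\ref{l:gamma}(1), $|d_j|\ll\gamma_j(1+Q(2,U_j))$, where $\gamma_j:=\max\{|a_j-1|,|m_j'/m_j-1|\}\le\gamma$ is predictable. By~\eqref{e:product} with $w=m'-m$,
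\[
[\xi]\ll[m(A'-A)]+\gamma[mA]+\gamma|X_N|.
\]
Applying Lemma~\ref{l:bern} to $d_j\mathbf 1_{\gamma_j\le\eps z}$ and to $1-G_j$ gives
\[
\bP\big([\xi]>Cz^2,\ \gamma\le\eps z,\ Z\le z\big)\ll \mathrm e^{-\min\{z^2,zT^{1/5}\}}\qquad(z\ge1).
\]
Hence $[\xi]$ is tame. Taking $z$ to be a large multiple of $\sqrt{\log2M}$ and using~\eqref{e:Z} and~\eqref{e:v}, we also get $\bP([\xi]>C\log2M)\ll M^{-20}$.

Let $\theta'$ be a large constant multiple of $\log2M$ and put $h=\theta'\mathcal M(\xi/\theta')$. Then $h$ is predictable, $\Lip(h)$ is tame and at most $\theta'N^{1/10}$, and
\begin{equation}\label{e:h}
\bP(h\neq0)\ll M^{-20}.
\end{equation}
Let $\beta_k=h_k-h_{k-1}+h_{k-1}/m_{k-1}$. Then $|\beta_k|\le2\Lip(h)/N$, and $\sum_{j\le k}\beta_j/m_j=h_k/m_k$ for $k<N$. Finally define
\begin{equation}\label{e:Sprime}
T-S_k'=T\exp\Big(-\sum_{j\le k}\frac{(1+\beta_j)G_j'}{m_j'}\Big)\quad(k<N),\qquad S_N'=T,\qquad X_k'=u_k-S_k'.
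\end{equation}
Note that $X_N'=N'-T=X_N+O(K)$.

\smallskip
\emph{Step 3: the errors.} We show that, with high probability,
\begin{equation}\label{e:match}
X_k'=X_k+O(K)\quad\text{and}\quad S_k'=\tau_k+O(\theta)\qquad(0\le k\le N).
\end{equation}
Write $F_k\prec H_k$, or $F_k=O_\prec(H_k)$, if for each fixed $\delta>0$ we have with high probability $|F_k|\le T^\delta H_k$ for all $k<N$. Tame variables are $\prec1$, and so is $K$. Apply the first bound of Lemma~\ref{l:bern} with $l=N$, truncating the predictable factors as in Step~2. This gives
\begin{equation}\label{e:point}
A_k\prec m_k^{-1/2},\qquad A_k'-A_k\prec\eps m_k^{-1/2},\qquad\sum_{j\le k}\frac{\beta_j(G_j'-a_j)}{m_j'}\prec\eps^2m_k^{-1/2}.
\end{equation}
We also have $X_N/N\prec\eps$ and $X_N'/N'-X_N/N\prec\eps^2$.

Define $Y_k$ and $Y_k'$ by $S_N-S_k=m_k\mathrm e^{Y_k}$ and $T-S_k'=m_k'\mathrm e^{Y_k'}$, so that
\begin{equation}\label{e:XY}
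X_k=X_N+m_k(\mathrm e^{Y_k}-1),\qquad X_k'=X_N'+m_k'(\mathrm e^{Y_k'}-1).
\end{equation}
With $\psi(t)=t-\log(1+t)$ we have the identities
\begin{align*}
Y_k&=A_k-\frac{X_N}N-P_k,&P_k&=\psi\Big(-\frac{X_N}N\Big)+\sum_{j\le k}\psi\Big(\frac1{m_j}\Big),\\
Y_k'&=A_k'-\frac{X_N'}{N'}-\frac{h_k}{m_k}-P_k',&P_k'&=\psi\Big(-\frac{X_N'}{N'}\Big)+\sum_{j\le k}\psi\Big(\frac{a_j}{m_j'}\Big)+\sum_{j\le k}\beta_j\Big(\frac{G_j'}{m_j'}-\frac1{m_j}\Big).
\end{align*}
Since $\psi(a_j/m_j')-\psi(1/m_j)\ll\gamma/m_j^2$, the bounds above give $P_k\prec1/m_k$ and $P_k'-P_k\prec\eps/m_k$. Hence $Y_k\prec m_k^{-1/2}$ and $Y_k'-Y_k\prec\eps m_k^{-1/2}$ by~\eqref{e:point}. Moreover $\mathrm e^{Y_k}\prec1$ by Lemma~\ref{l:embed}(4). For $\phi(y)=\mathrm e^y-1-y$ it follows that
\[
m_k\phi(Y_k)\prec1,\qquad m_k'\phi(Y_k')-m_k\phi(Y_k)\prec\eps.
\]
Substituting in~\eqref{e:XY} yields
\[
X_k=\frac kNX_N+m_kA_k+O_\prec(1),\qquad X_k'-X_k=\xi_k-h_k+\frac{u_k}{N'}(X_N'-X_N)+O_\prec(\eps).
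\]
By Lemma~\ref{l:smooth}(3), with high probability $h=\xi+O(K)$ and $v=\eta+O(\theta)$. This proves the first half of~\eqref{e:match}, and it gives
\[
S_k'=u_k-X_k'=k+r_k-(1-\alpha)X_k+\frac kN\big(N'-N-r_N-\alpha X_N\big)+O(\theta).
\]
The last bracket is $O(\sqrt T)$, by~\eqref{e:clock} with $k=N$ and the relation $N'=T+X_N+O(K)$. Comparing with~\eqref{e:clock} proves the second half.

\smallskip
\emph{Step 4: the law.} Let $\Gamma_0$ be a gamma process independent of $\cG$. Thus $\Gamma_0$ has independent increments, and its increment over an interval of length $a$ is gamma with shape $a$. Put $\Gamma(u)=T\Gamma_0(u)/\Gamma_0(N')$ for $0\le u\le N'$. Given $\cG$, the points $\Gamma(1),\dots,\Gamma(\nu)$ are uniform order statistics in $[0,T]$, and we let $\Pi$ count them. Given also $\Gamma$ up to time $u$, the ratio $(\Gamma(u')-\Gamma(u))/(T-\Gamma(u))$ is beta with parameters $(u'-u,N'-u')$.

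Define $U_1^*,\dots,U_{N-1}^*$ successively by requiring that $S_k'=\Gamma(u_k)$ when all the formulas above are evaluated at $U^*$ in place of $U$. This is possible because $u_k$ and $\beta_k$ depend only on the first $k-1$ variables, while $S_k'$ runs bijectively over $(S_{k-1}',T)$ as the $k$-th variable runs over $(0,1)$. The $u_k$ are then stopping times for $\Gamma$. By the strong Markov property, the $k$-th summand in~\eqref{e:Sprime}, evaluated at $U^*$, has as its conditional law the second law in Lemma~\ref{l:gamma}(2), with $(a,\lambda,\beta)=(a_k,m_k',\beta_k)$. Evaluated at $U$, it has the first.

By the chain rule, the expected relative entropy of $U$ with respect to $U^*$, given $\cG$, is
\[
\ll\E\sum_{k<N}\Big(\frac{(a_k-1)^2}{m_k^2}+\beta_k^2\Big).
\]
The sum is $O(\gamma^2/N)$ if $v=h=0$, and it is always $O(\gamma^2+\Lip(h)^2/N)$. By~\eqref{e:v}, \eqref{e:h} and Cauchy--Schwarz, its expectation is $\ll T^{-2}+T^{-1}M^{-10}$. By Pinsker's inequality we can couple $U$ and $\Gamma$, given $\cG$, so that $U=U^*$ outside an event of probability $O(T^{-1/2}M^{-2})$.

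If $U=U^*$ then $\Pi(S_k')=u_k+O(1)$ for all $k$. So $\Pi(t)-t$ equals $X_k'+O(1)$ at $S_k'$, and it is within $O(1)$ of a linear function on $[S_{k-1}',S_k']$. The proposition now follows from~\eqref{e:match}, parts (1) and (4) of Lemma~\ref{l:embed}, and Lemma~\ref{l:close}.
\end{proof}

\subsection{Matching the increments}\label{s:skeleton}
We use the dyadic scheme of~\cite{KMT}, but we switch it off along any branch where it would produce too large an error. For Theorem~\ref{t:main} only the case $M=1$ is needed.

\begin{lemma}\label{l:skeleton}
Let $T$ be large and $M=2^J\le T^{1/30}$. One can couple $\Pi$ and $W$ so that, outside an event of probability $O(T^{-1/2})$, we have $\Pi(t)-t-W(t)\ll\log2M$ at all multiples $t$ of $T/M$ in $[0,T]$.
\end{lemma}

\begin{proof}
Write $\langle y\rangle$ for the integer nearest to $y$, and let $Z$ be standard normal. By Stirling's formula, $\langle T+\sqrt TZ\rangle$ is within total variation distance $O(T^{-1/2})$ of the Poisson law of mean $T$. Likewise $\langle(\nu+\sqrt\nu Z)/2\rangle$ is within $O(1/\nu)$ of the binomial law with parameters $(\nu,1/2)$.

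Let $W(I)$ be the increment of $W$ over $I$. For a dyadic subinterval $I$ of $[0,T]$ with $|I|>T/M$ and with halves $I',I''$, put
\[
Y_I=\frac{W(I)}{\sqrt{|I|}},\qquad Z_I=\frac{W(I')-W(I'')}{\sqrt{|I|}},\qquad\chi_I=Y_{[0,T]}^2+\sum_{I_1\supseteq I}Z_{I_1}^2.
\]
The variables $Y_{[0,T]}$ and $Z_I$ are independent and standard normal. Let $\kappa=20\log2M$. Define $\nu_{[0,T]}=\langle T+W(T)\rangle$ and then, recursively,
\[
\nu_{I'}=\langle(\nu_I+\sqrt{n_I}\,Z_I)/2\rangle,\qquad\nu_{I''}=\nu_I-\nu_{I'},
\]
where $n_I=|\nu_I|$ if $\chi_I\le\kappa$ and $n_I=|I|$ otherwise.

Extend $\nu$ additively and let $e(t)=\nu_{[0,t]}-t-W(t)$. The value of $e$ at the midpoint of $I$ is the mean of its values at the endpoints plus $\frac12(\sqrt{n_I}-\sqrt{|I|})Z_I+O(1)$. As long as the endpoint values are $O(\kappa)$, we have $|\nu_I-|I||\le(|Y_I|+1)\sqrt{|I|}$, so the added term is
\[
\ll1+(|Y_I|+1)|Z_I|\mathbf 1_{\chi_I\le\kappa}.
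\]
The normalised increments over the halves of $I$ are $(Y_I\pm Z_I)/\sqrt2$, whence $\sum_{I_1\supseteq I}Y_{I_1}^2\ll\chi_I$. The added terms along any chain of nested intervals therefore total $O(J+\kappa)$. By induction on the level, $e(t)\ll\kappa$ at every multiple of $T/M$.

It remains to compare the law of $(\nu_I)$ with that of the increments of $\Pi$. Reveal the $Z_I$ in order of decreasing $|I|$. With high probability $\rho_I:=\sqrt{|I|/\nu_I}$ lies in $[0.9,1.1]$ for all $I$. In that case $\nu_{I'}=\langle(\nu_I+\sqrt{\nu_I}Z_I')/2\rangle$, where $Z_I'=Z_I$ if $|Z_I|\le b$ and $Z_I'=\rho_IZ_I$ otherwise, with $b\ge0$ determined by the past. Comparing densities, the conditional law of $Z_I'$ differs from the standard normal law in total variation by
\[
\ll|\rho_I-1|\mathrm e^{-b^2/3}\ll|I|^{-1/2}(|Y_I|+1)\,\bP(\chi_I>\kappa\mid\text{past})^{1/2}.
\]
Also $\bP(\chi_I>\kappa)\le2^{(J+1)/2}\mathrm e^{-\kappa/4}\le M^{-4}$. Summing the expected errors over all steps, the total variation distance between the two laws is
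\[
\ll T^{-1/2}+M\cdot M/T+M\cdot(M/T)^{1/2}M^{-2}\ll T^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The lower bound}\label{s:lower}

\begin{lemma}\label{l:lower}
For large $T$ and $2\le R\le T^{1/200}$ we have $\sqrt T\,\pi_R(\Pi_T,W)\ge\frac1{28}\log R-O(1)$.
\end{lemma}

\begin{proof}
Let $K>\sqrt T\pi_R(\Pi_T,W)$ and $\mu=R/\sqrt T$. There is a coupling in which $\Pi(t)-t$ and $W$ are $(K/\mu,K)$-close on $[0,T]$, outside an event of probability $K\mu/R$. Put
\[
Y(t)=t-\Pi(t)-\mu t,\qquad Y'(t)=-W(t)-\mu t.
\]
Outside the exceptional event, the suprema of $Y$ and $Y'$ on $[0,T]$ differ by at most $2K$, and $|Y(T)-Y'(T)|\le K$.

Let $\vartheta>0$ solve $\mathrm e^{-\vartheta}-1+\vartheta=\mu\vartheta$, so that $\vartheta=2\mu+\frac43\mu^2+O(\mu^3)$. Then $\mathrm e^{\vartheta Y}$ and $\mathrm e^{2\mu Y'}$ are martingales without upward jumps. Put $h=(\log R)/(4\mu)$. Let $z=0$ if $Y$ reaches $h$ on $[0,T]$, and let $z=h-Y(T)$ otherwise. Define $z'$ in the same way from $Y'$ and the level $h+3K$. Then $z'\ge z$ outside the exceptional event, and optional stopping gives
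\[
\E \mathrm e^{-\vartheta z}=\mathrm e^{-\vartheta h},\qquad\E \mathrm e^{-2\mu z'}=\mathrm e^{-2\mu(h+3K)}.
\]
We have $\mathrm e^{-2\mu z}-\mathrm e^{-\vartheta z}\le(\vartheta-2\mu)z\mathrm e^{-2\mu z}\ll\mu \mathrm e^{\mu Y(T)}$ and $\E \mathrm e^{\mu Y(T)}\le \mathrm e^{-R^2/2}$. Therefore
\[
\mathrm e^{-2\mu(h+3K)}\le \mathrm e^{-\vartheta h}+O(\mu \mathrm e^{-R^2/2})+K\mu/R.
\]
Multiply by $\mathrm e^{2\mu h}=\sqrt R$. Since $(\vartheta-2\mu)h\sim\frac13\mu\log R=o(1)$, we obtain
\[
1-6\mu K\le1-\tfrac14\mu\log R+O(\mu)+\mu K.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:poisson}}
Suppose first that $R\le T^{1/200}$, and let $M$ be the least power of $2$ with $M\ge R^4$. Cut $[0,T]$ into $M$ equal intervals and couple the increments of $\Pi$ and $W$ over them by Lemma~\ref{l:skeleton}. Given these increments, fill in the intervals independently, using the conditional laws provided by Proposition~\ref{p:steer} with $T/M$ in place of $T$ and with $C_0$ a large absolute constant. This produces a Brownian motion and a Poisson process. They are $(O(\sqrt T/R),O(\log2R))$-close outside an event of probability
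\[
\ll T^{-1/2}+M(T/M)^{-1/2}M^{-2}\ll T^{-1/2}.
\]
This is the upper bound.

A function with a jump of size $T^{-1/2}$ is at $d_R$-distance at least $\frac12T^{-1/2}$ from every continuous function. Hence $\pi_R(\Pi_T,W)\ge\frac12T^{-1/2}$, and together with Lemma~\ref{l:lower} this gives the lower bound.

For $R>T^{1/200}$ the lower bound follows because $\pi_R$ is non-decreasing in $R$. The upper bound follows from the Koml\'os--Major--Tusn\'ady theorem~\cite{KMT}, which gives a coupling with $\sup_{t\le T}|\Pi(t)-t-W(t)|\ll\log T$ with high probability.\qed

\section{Consequences for the obstructing primes}

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:range}}
The upper bound in Theorem~\ref{t:range} follows from Proposition~\ref{p:arith}, Theorem~\ref{t:poisson} and the triangle inequality; for $R>L^{1/6}$ we use $\pi_R\le\pi_\infty$.

If $X_B$ has no jump then $X_B(1)\le(1-L)/\sqrt L$, and by the upper bound this has probability $o(1)$. Every jump has size $L^{-1/2}$, so $\pi_R(X_B,W)\ge\frac12L^{-1/2}$. For $R\le L^{1/6}$ the triangle inequality also gives
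\[
\sqrt L\,\pi_R(X_B,W)\ge c\log(1+R)-C.
\]
These two estimates prove the lower bound for $R\le L^{1/6}$, and monotonicity in $R$ extends it to the remaining range. Theorem~\ref{t:main} is the case $R=1$.\qed

\subsection{Proof of Corollary~\ref{c:max}}
By Bertrand's postulate, $\log\log y$ changes by $O(1)$ between consecutive primes. So the two maxima differ by $O(L^{-1/2})$ from $\sup X_B$ and $\sup|X_B|$. Both suprema are $1$-Lipschitz for $d_1$. By the reflection principle, $\max_{[0,1]}W$ has density $\sqrt{2/\pi}\,\mathrm e^{-z^2/2}$ on $z>0$, and by symmetry $\max_{[0,1]}|W|$ has at most twice this density. Since these densities are bounded, the result follows from Theorem~\ref{t:main}.\qed

\end{document}
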